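\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\smallskip\noindent}

\begin{document}
\title{A necessary and sufficient condition for global existence in reaction-diffusion systems with concentration-dependent diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which chemical kinetics exclude blow-up for all smooth, bounded and uniformly positive Fickian diffusivities $d_i(t,x,c)$. For irreducible kinetics that are homogeneous of degree $m$ and have a positive equilibrium, we give the exact answer in dimensions $N\geq 2$ with $N(m-1)>2$. All solutions are global if and only if some weighted $\ell^q$-norm with $N(m-1)/2\leq q\leq\infty$ is a Lyapunov function of the kinetic ODE. The main point is the necessity: from the absence of such a norm we construct a solution that blows up. We evaluate the condition for a large class of complex balanced networks. In particular, $A_1+A_2\rightleftharpoons A_3+A_4$ and $A_1+A_2\rightleftharpoons 2A_3$ can blow up in every dimension $N\geq3$, for all positive rate constants, although both are globally well-posed for constant diffusivities.
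\end{abstract}

\section{Introduction}
The concentrations $c=(c_1,\ldots,c_P)$ of species $A_1,\ldots,A_P$ that react and diffuse in a vessel $\Omega\subset\R^N$ obey the mass balances
\[
\partial_tc_i-\dv(d_i\nabla c_i)=f_i(c)\qquad(i=1,\ldots,P).
\]
Real diffusivities vary with the composition. They may also depend on time and position through quantities, such as the temperature, that the model does not resolve. Bothe and Rolland \cite{BR} therefore considered $d_i=d_i(t,x,c)$ and asked whether the structure of mass action kinetics still prevents blow-up. They proved that it does for $A_1+A_2\rightleftharpoons A_3$ if $N\leq5$, and for networks of such reactions if $N\leq 3$, with larger ranges when $d_i=d_i(c_i)$. They pointed out that the exchange reactions
\begin{equation}\label{exch}
A_1+A_2\rightleftharpoons A_3+A_4,\qquad A_1+A_2\rightleftharpoons 2A_3
\end{equation}
are beyond their method, and that the case $N=3$ was open.

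For \emph{constant} diffusivities the reactions \eqref{exch} are now understood. Quadratic systems with control of mass have global classical solutions in every dimension; see Kanel \cite{Kan}, Caputo, Goudon and Vasseur \cite{CGV}, Souplet \cite{Sou}, Fellner, Morgan and Tang \cite{FMT}, and the recent approach in \cite{BDD}. Blow-up under control of mass is known from the examples of Pierre and Schmitt \cite{PS00,PS23}, where superquadratic nonlinearities are built to fit a prescribed solution.

For \emph{variable} diffusivities, quadratic reactions with $d_i(c_i)$ were treated for $N=2$ in \cite{MW}. The most general results we know are those of Fitzgibbon, Morgan, Tang and Yin \cite{FMTY}, and of Sun, Tang and Yang \cite{STY}. They allow bounded measurable coefficients. They require that suitable triangular combinations of the $f_i$ grow with an exponent $r<1+2/N$, or $r=1+2/N$ if an entropy is dissipated. For \eqref{exch} this stops at $N=2$. All these conditions are sufficient ones. We know of no published necessary condition on a given $f$, and of no published answer for \eqref{exch} with $N\geq3$.

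The oldest way to obtain estimates that do not depend on the diffusivities is to find an invariant rectangle \cite{CCS} or a separable convex Lyapunov function $\sum_ih_i(c_i)$, cf.\ \cite{Mor}. We prove that, for irreducible homogeneous kinetics, \emph{this method is exhaustive}. Let $m$ be the degree of $f$, so that $L^p(\Omega)$ with $p=N(m-1)/2$ is the scale-invariant space. Theorem~\ref{main} states that global existence for all diffusivities holds exactly when one of the functions
\[
\sum_i\theta_ic_i^q\quad(p\leq q<\infty),\qquad\qquad\max_i\theta_ic_i
\]
is nonincreasing along $\dot c=f(c)$. A question about a quasilinear parabolic system is thus reduced to an inequality on $\R^P_+$. Theorem~\ref{net} decides this inequality for a large class of networks. For \eqref{exch} the answer to the question of \cite{BR} is negative in every dimension $N\geq3$, in spite of mass conservation, detailed balance and entropy dissipation.

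The proof treats the diffusivities as controls and rests on two facts. First, diffusion can approximately carry out any redistribution of a species that is allowed by majorization. The discrete exchange procedure behind this was found by Kolmes and Fisch \cite{KF} in plasma physics. Second, if no Lyapunov norm exists, then a Hahn--Banach argument produces a mixture that reacts into something majorizing a smaller and more concentrated copy of itself. This duality is in the spirit of von Neumann's growth model \cite{vN} and of the construction of entropy by Feinberg and Lavine \cite{FL}.

Section~\ref{S2} contains the criterion and its proof. Section~\ref{S3} applies it to reaction networks. Section~\ref{S4} discusses the hypotheses and removes the dependence of the diffusivities on $(t,x)$ by adding inert species. Two lemmas on scalar equations are proved in the Appendix.

\section{Homogeneous kinetics with variable diffusivities}\label{S2}
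\subsection{The criterion for global existence}
Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary, and $Q_T=(0,T)\times\Omega$. We write $|c|=\max_i|c_i|$ for $c\in\R^P$, and $B_R$ for the ball of radius $R$ about $0$ in $\R^N$. We study
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_tc_i-\dv(d_i(t,x,c)\nabla c_i)=f_i(c)+g_i(c)&\mbox{on }(0,\infty)\times\Omega,\\[0.5ex]
\partial_\nu c_i=0&\mbox{on }(0,\infty)\times\partial\Omega,\\[0.5ex]
c(0,\cdot)=c_0\in C^\infty(\overline\Omega,\R^P_+).
\end{array}\right.
\end{equation}
The diffusivities are called \emph{admissible} if
\[
d_i\in C^\infty([0,\infty)\times\overline\Omega\times\R^P),\qquad 0<\underline d\leq d_i\leq\overline d<\infty
\]
for some constants $\underline d,\overline d$. The fields $f,g\in C^1(\R^P_+,\R^P)$ are quasi-positive, i.e.\ $f_i(c),g_i(c)\geq0$ if $c_i=0$. We assume:
\begin{enumerate}[\quad(H1)]
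\item $f(sc)=s^mf(c)$ for all $s>0$, where $m>1$, and $g$ is globally Lipschitz continuous.
\item For each $i$ there is $e\in\R^P_+$ with $f(e)=0$ and $e_i>0$.
\end{enumerate}
The term $g$ accounts for sources and first order reactions. Condition (H2) holds if $f$ has a positive equilibrium. Control of mass is not assumed.

By Amann's theory \cite{Ama}, as recalled in \cite[Section 2]{BR}, system \eqref{sys} has a unique nonnegative classical solution on a maximal interval $[0,T^*)$, and $c$ is unbounded on $Q_{T^*}$ if $T^*<\infty$. We call \eqref{sys} \emph{globally solvable} if $T^*=\infty$ for all admissible diffusivities and all $c_0$.

\begin{defi}
Let $\theta\in\R^P_+\setminus\{0\}$ and $1<q\leq\infty$. We call $(\theta,q)$ a \emph{Lyapunov pair} for $f$ if, for all $c\in\R^P_+$,
\begin{align*}
&\sum_i\theta_ic_i^{q-1}f_i(c)\leq0&&\mbox{in case }q<\infty,\\
&\theta_ic_i=\max_j\theta_jc_j>0\ \Longrightarrow\ f_i(c)\leq0&&\mbox{in case }q=\infty.
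\end{align*}
The pair is \emph{coercive} if all $\theta_i$ are positive. We call $f$ \emph{irreducible} if all its Lyapunov pairs are coercive.
\end{defi}

Irreducibility says that no proper subset of the species controls itself regardless of the others. Together with (H2), it holds for an open and dense set of mass conserving polynomial kinetics; see Section~\ref{S4}.

\begin{theo}\label{main}
Assume {\rm(H1)}, {\rm(H2)}, $N\geq2$ and $p:=N(m-1)/2>1$.
\begin{enumerate}[\quad\rm(i)]
\item If $f$ has a coercive Lyapunov pair with $q\in[p,\infty]$, then \eqref{sys} is globally solvable.
\item If $f$ has no Lyapunov pair with $q\in[p,\infty]$, then for every $x_0\in\Omega$ there are admissible diffusivities of the form $d_i(t,x,c_i)$ and positive initial data such that $T^*<\infty$,
\[
\limsup_{t\to T^*}c_i(t,x_0)=\infty\ \mbox{ for all }i,\qquad
\|c(t)\|_{L^\infty(\Omega)}\leq C(T^*-t)^{-1/(m-1)}.
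\]
\end{enumerate}
In particular, for irreducible $f$, system \eqref{sys} is globally solvable if and only if $f$ has a Lyapunov pair with $q\geq N(m-1)/2$.
\end{theo}

\noindent{\it Outline of the proof.} Part (i) is a standard energy argument. For (ii), the absence of pairs with $q=\infty$ gives a box in which every species can be pushed beyond its upper bound (Step~1). The absence of pairs with $p\leq q<\infty$ then gives the self-reproducing mixture (Step~2). We let it react, and redistribute the products by a short pulse of strong diffusion (Steps~3 and~4). This multiplies concentrations by some $K>1$ and volumes by $K^{-p}$, which is the scaling of the equation. The cycle can therefore be repeated infinitely often in finite time, with the same bounds on the diffusivities (Step~5).

\subsection{Proof of Theorem \ref{main} (i)}
For an interval $I$ let $V_2(I)=L^\infty(I;L^2(\Omega))\cap L^2(I;H^1(\Omega))$. For $N\geq 2$ this space embeds into $L^{2(N+2)/N}(I\times\Omega)$, with a constant independent of $I$; see \cite[Chapter II]{LSU}. The following lemma is proved in the Appendix.

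\begin{lem}\label{cont}
Assume {\rm(H1)} and $N\geq2$. If $T\leq T^*$ is finite and $\int_{Q_T}|c|^{(m-1)(N+2)/2}<\infty$, then $c$ is bounded on $Q_T$.
\end{lem}

Suppose that $T=T^*<\infty$, and let first $q<\infty$. Multiply the $i$-th equation by $q\theta_i(c_i+\eps)^{q-1}$, integrate, sum over $i$ and let $\eps\to0$. This gives, in time-integrated form,
\[
\frac{d}{dt}\sum_i\theta_i\int_\Omega c_i^q+\frac{4(q-1)\underline d}{q}\sum_i\theta_i\int_\Omega|\nabla c_i^{q/2}|^2\leq C\Big(1+\sum_i\theta_i\int_\Omega c_i^q\Big).
\]
Hence $c_i^{q/2}\in V_2(0,T)$ and $c\in L^{q(N+2)/N}(Q_T)$. Since $q\geq p$, Lemma~\ref{cont} shows that $c$ is bounded, a contradiction.

For $q=\infty$ let $\beta'=C(1+\beta)$ with $\beta(0)>\max_i\|\theta_ic_{0,i}\|_\infty$, and put $w_i=(\theta_ic_i-\beta)_+$ and $\tilde c_i=\min(c_i,\beta/\theta_i)$. Where $w_i>0$ we have $f_i(\tilde c)\leq0$, and $\theta_ig_i(\tilde c)\leq\beta'$ if $C$ is large. Testing with $w_i$ yields $\frac d{dt}\sum_i\int w_i^2\leq C_{T'}\sum_i\int w_i^2$ on $(0,T')$ for each $T'<T$. So $w=0$, and $c$ is again bounded. \hfill$\Box$

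\subsection{Proof of Theorem \ref{main} (ii)}
From now on, $f$ has no Lyapunov pair with $q\in[p,\infty]$, and $x_0=0$.

\step{Step 1. An expanding box.}
Only the case $q=\infty$ of the assumption is used here.

\begin{lem}\label{box}
There are $M\in(0,\infty)^P$, $\vartheta\in(0,1)$ and $z^1,\ldots,z^P\in\R^P_+$ such that
\[
z^i_i=M_i,\qquad z^i_j\leq\vartheta M_j\ \mbox{ for }j\neq i,\qquad f_i(z^i)>0.
\]
\end{lem}
\begin{proof}
For $y\in(0,\infty)^P$ set
\[
Z_i(y)=\{y_i\}\cup\{z_i:\ z\in(0,\infty)^P,\ f_i(z)>0,\ z_j<y_j\mbox{ for }j\neq i\}
\]
and $\mathcal T_i(y)=\min\{2y_i,\sup Z_i(y)\}$. The map $\mathcal T$ is order preserving and homogeneous of degree one, and $\mathcal T(y)\geq y$. Thus $y^n:=\mathcal T^n(1,\ldots,1)$ increases to some $y^\infty\in[1,\infty]^P$.

Put $\theta_i=1/y_i^\infty$ and suppose that $\theta\neq0$. As $(\theta,\infty)$ is not a Lyapunov pair, there are $i$ and $c$ with $c_i=y_i^\infty<\infty$, $c\leq y^\infty$ and $f_i(c)>0$. A small perturbation of $c$ gives $z$ with $f_i(z)>0$, $z_i>y_i^\infty$ and $0<z_j<y_j^\infty$ for $j\neq i$. For large $n$ we get $y_i^{n+1}\geq\min\{2y_i^n,z_i\}>y_i^\infty$, which is absurd.

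Hence $\theta=0$, and $y^n\geq2y^0$ for some $n$. As in nonlinear Perron--Frobenius theory \cite{GG}, take the componentwise maximum $M=\max_{0\leq k<n}2^{-k/n}y^k$. Then
\[
\mathcal T(M)\geq\max_{0\leq k<n}2^{-k/n}y^{k+1}\geq2^{1/n}M .
\]
So for each $i$ there is $z$ with $f_i(z)>0$, $z_i>M_i$ and $z_j<M_j$ for $j\neq i$. Take $z^i=M_iz/z_i$.
\end{proof}

\step{Step 2. A self-reproducing mixture.}
Write $[0,M]=\prod_i[0,M_i]$, and let $X_t$ be the flow of $\dot c=f(c)$.

\begin{lem}\label{dual}
Let $\tau>0$ be sufficiently small and $K=1+\tau^2$. There is a finitely supported probability measure $\mu$ on $[0,M]$ such that
\begin{equation}\label{repro}
\int(X_\tau(c)_i-\ell)_+\,d\mu(c)>K^{-p}\int(Kc_i-\ell)_+\,d\mu(c)\qquad\mbox{for all }i\mbox{ and all }\ell\in[0,KM_i].
\end{equation}
\end{lem}
\begin{proof}
Suppose that this fails along a sequence $\tau\to0$. We construct a Lyapunov pair with $p\leq q<\infty$. All constants $C$ below are independent of $\tau$.

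\smallskip\noindent{\it (a) Separation.} Regard the difference of the two sides of \eqref{repro} as a continuous function on the disjoint union of the intervals $[0,KM_i]$. As $\mu$ varies, these functions form a convex set that does not meet the open cone of positive functions. By the Hahn--Banach and Riesz theorems there are nonnegative measures $\pi_i^\tau$ on $[0,KM_i]$, with masses $|\pi_i^\tau|$ adding up to $1$, such that
\[
h_i^\tau(s)=\int(s-\ell)_+\,d\pi_i^\tau(\ell),\qquad H^\tau(c)=\sum_ih_i^\tau(c_i)
\]
satisfy
\begin{equation}\label{sep}
H^\tau(X_\tau(c))\leq K^{-p}H^\tau(Kc)\qquad\mbox{for all }c\in[0,M].
\end{equation}
Each $h_i^\tau$ is nonnegative, nondecreasing, convex and $1$-Lipschitz on $\R$. Since $X_\tau(c)=c+\tau f(c)+O(\tau^2)$ and $K=1+\tau^2$, we obtain
\begin{equation}\label{euler}
H^\tau(c+\tau f(c))-H^\tau(c)\leq C\tau^2\qquad\mbox{for all }c\in[0,M].
\end{equation}
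Let $\phi_i^\tau(s)=\pi_i^\tau([0,s])$ be the right derivative of $h_i^\tau$. By convexity, $\sum_i\phi_i^\tau(c_i)f_i(c)\leq C\tau$. By Helly's theorem, along a subsequence $\phi_i^\tau$ converges everywhere on $[0,M_i]$ to a nondecreasing function $\phi_i$ with values in $[0,1]$. Thus
\begin{equation}\label{limit}
\sum_i\phi_i(c_i)f_i(c)\leq0\qquad\mbox{for all }c\in[0,M].
\end{equation}
Put $\Phi(s)=\sum_i\phi_i(sM_i)$ for $0<s\leq1$.

\smallskip\noindent{\it (b) A lower bound for $\Phi$.} Apply \eqref{euler} at $c=z^i$. The slope of $h_i^\tau$ on $[KM_i,\infty)$ is $|\pi_i^\tau|$, so for small $\tau$
\[
|\pi_i^\tau|\,\big(f_i(z^i)-\tau M_i\big)\leq\sum_{j\neq i}\phi_j^\tau(\vartheta M_j)\,|f_j(z^i)|+C\tau .
\]
Summing over $i$ and letting $\tau\to0$ gives $\Phi(\vartheta)>0$. Next apply \eqref{limit} at $c=sz^i$ and use homogeneity. This gives $\phi_i(sM_i)f_i(z^i)\leq C\Phi(\vartheta s)$, whence $\Phi(s)\leq C\Phi(\vartheta s)$ for $0<s\leq1$. By iteration, there is a finite $r_0$ with
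\begin{equation}\label{low}
\Phi(s)\geq C^{-1}s^{r_0}\qquad(0<s\leq1).
\end{equation}

\noindent{\it (c) An upper bound for $\Phi$.} Fix $i$ and take $e$ from (H2), scaled to lie in $[0,M]$. All multiples of $e$ are fixed by $X_\tau$. Hence \eqref{sep} gives $H^\tau(K^{-k}e)\leq K^{-kp}H^\tau(e)$ for all integers $k\geq0$. By monotonicity, $h_i^\tau(se_i)\leq Cs^p$ for $0<s\leq1$. Since $s\phi_i^\tau(s)\leq h_i^\tau(2s)$, it follows that
\begin{equation}\label{up}
\Phi(s)\leq Cs^{p-1}\qquad(0<s\leq1).
\end{equation}

\noindent{\it (d) Averaging over scales.} By \eqref{low} and \eqref{up},
\[
q:=\sup\Big\{r:\ \int_0^1\Phi(s)s^{-r}ds<\infty\Big\}\in[p,\infty).
\]
For $\delta,\eps\in(0,1)$ define
\[
w(s)=s^{-q-\delta}\min\{1,s/\eps\}^{2\delta},\qquad I_i=\int_0^{M_i}\phi_iw\,ds,\qquad I=\sum_iI_i .
\]
Then $I$ is finite, and $I\to\infty$ as $\eps\to0$. Choose $\eps=\eps(\delta)$ with $I\geq1/\delta$. Let $\theta\neq0$ be the limit of $(I_i/I)_i$ along some sequence $\delta\to0$.

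Fix $c\in[0,M]$ with positive entries. By \eqref{limit} and homogeneity, $\sum_i\phi_i(sc_i)f_i(c)\leq0$ for $0<s\leq1$. Multiplying by $w(s)$ and integrating, we get
\[
\sum_if_i(c)\,c_i^{-1}\int_0^{c_i}\phi_i(\ell)\,w(\ell/c_i)\,d\ell\leq0 .
\]
We have $w(\ell/c_i)=c_i^q(1+O(\delta))w(\ell)$ uniformly in $\ell$ and $\eps$. Moreover $\int_{c_i}^{M_i}\phi_iw$ stays bounded as $\delta\to0$. Dividing by $I$ and passing to the limit gives $\sum_i\theta_ic_i^{q-1}f_i(c)\leq0$. By homogeneity and continuity this holds on all of $\R^P_+$, contrary to the assumption.
\end{proof}

We now fix $\tau$. Let $\Lambda=|M|+3$ and $g^s(c)=s^{-m}g(sc)$. Let $L$ bound the moduli and the Lipschitz constants of $f$ and of $f+g^s$ on $[0,\Lambda+1]^P$, for all $s\geq1$. Choose $\tau\leq1$ as in Lemma~\ref{dual}, so small that $2L\tau\leq1$ and $L\tau<\min_iM_i$.

Let $c^*:\R^N\to[0,M]$ vanish outside $B_1$ and have distribution $\mu$ with respect to normalized Lebesgue measure on $B_1$. Put
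\[
\lambda=K^{p/N}=K^{(m-1)/2},\qquad v(x)=Kc^*(\lambda x).
\]
By \eqref{repro} there is $\gamma>0$ such that
\begin{equation}\label{slack}
\int_{B_1}(X_\tau(c^*)_i-\ell)_+\geq\gamma+\int_{\R^N}(v_i-\ell)_+\qquad\mbox{for all }i\mbox{ and all }\ell\in[0,KM_i].
\end{equation}
The integral on the right vanishes for $\ell\geq KM_i$. Taking $\ell=KM_i$ and using $|X_\tau(c^*)-c^*|\leq L\tau<M_i$, we also see that $\int c_i^*>0$ for every $i$.

\step{Step 3. Redistribution by diffusion.}
Fix $R>0$. A \emph{control} is a nonnegative function $b\in C_c^\infty((0,1)\times B_R)$. Given $\kappa>0$ and a smooth bounded domain $D\supset\overline B_R$, let $U^b_\kappa$ be the map $u(0)\mapsto u(1)$ for
\[
\partial_tu=\dv((\kappa+b)\nabla u)\ \mbox{ in }D,\qquad\partial_\nu u=0\ \mbox{ on }\partial D.
\]
This linear map preserves order and constants, and is a contraction in $L^2(D)$. Functions on $B_R$ are extended by zero. The next lemma is proved in the Appendix. It is the only place in part (ii) where $N\geq2$ is needed.

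\begin{lem}\label{mix}
Let $N\geq2$, and let $u,\tilde u\in L^2(B_R)$ satisfy
\begin{equation}\label{maj}
\int_{B_R}\tilde u=\int_{B_R}u,\qquad\int_{B_R}(\tilde u-\ell)_+\leq\int_{B_R}(u-\ell)_+\quad\mbox{for all }\ell\in\R.
\end{equation}
For every $\rho>0$ there are a control $b$ and $\kappa_0>0$ such that $\|U^b_\kappa u-\tilde u\|_{L^2(D)}\leq\rho$ for all $\kappa\leq\kappa_0$ and all $D$.
\end{lem}

\step{Step 4. One cycle.}
For $s\geq1$ let $D_s=s^{(m-1)/2}\Omega$. Given $\eta,\rho>0$, let $\mathcal A_s$ be the set of continuous $u:\overline D_s\to[0,\Lambda]^P$ that can be written as
\[
u=c^*+y+z,\qquad\|y\|_{L^\infty(D_s)}\leq\eta,\qquad\|z\|_{L^2(D_s)}\leq\rho .
\]

\begin{lem}\label{cycle}
There are positive numbers $\eta,\rho,d_0,\delta,\eta_0,R,s_0$ and a finite set $\mathcal F$ of controls with the following property. For all $s\geq s_0$ and $u\in\mathcal A_s$ there are $b_1,\ldots,b_P\in\mathcal F$, extended by zero, such that the solution of
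\begin{equation}\label{resc}
\partial_tc_i-\dv\Big(\big[d_0+\delta^{-1}b_i\big(\tfrac{t-\tau}\delta,x\big)\big]\nabla c_i\Big)=f_i(c)+g_i^s(c)\ \mbox{ in }D_s,\qquad\partial_\nu c=0,\qquad c(0)=u
\end{equation}
exists on $[0,\tau+\delta]$ and satisfies
\begin{enumerate}[\quad\rm(a)]
\item $0\leq c_i\leq\Lambda+1$;
\item $c_i\geq\eta_0$ on $[\tau,\tau+\delta]\times B_R$;
\item $K^{-1}c(\tau+\delta,\cdot/\lambda)\in\mathcal A_{Ks}$.
\end{enumerate}
\end{lem}
\begin{proof}
We shall take $\delta\leq\tau$. As $2L\tau\leq1$, existence and (a) follow from the maximum principle, whatever the controls are. Let $\sigma$ be the supremum of $|g^s|$ on $[0,\Lambda+1]^P$; it tends to $0$ as $s\to\infty$. We assume $\sigma\leq\eta\leq1/2$, $d_0\leq1$ and $B_2\subset D_s$. Constants $C$ depend only on the objects fixed before this step, while $C_{d_0}$ may also depend on $d_0$.

\smallskip\noindent{\it The reaction phase $0\leq t\leq\tau$.} Here all diffusivities equal $d_0$. Let $S(t)=e^{d_0t\Delta}$ be the Neumann semigroup on $D_s$. By the Gaussian bound for the Neumann heat kernel of $\Omega$ \cite[Theorem 3.2.9]{Dav} and scaling, the kernel of $S(t)$ is at most
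\begin{equation}\label{gauss}
C(d_0t)^{-N/2}\exp\big(-|x-x'|^2/(Cd_0t)\big)\qquad(0<t\leq1),
\end{equation}
uniformly in $s\geq1$. In particular $\|S(\tau)|z|\|_\infty\leq C_{d_0}\rho$, and Duhamel's formula gives
\begin{equation}\label{e1}
|c(\tau)|\leq|M|+\eta+C_{d_0}\rho+L\tau .
\end{equation}

Next, $\xi(t)=X_t(c^*)$ satisfies
\begin{align*}
c(t)-\xi(t)={}&S(t)(y+z)+(S(t)-I)c^*\\
&+\int_0^t\Big(S(t-t')\big[f(c)-f(\xi)+g^s(c)\big]+(S(t-t')-I)f(\xi)\Big)dt'.
\end{align*}
The functions $c^*$ and $f(\xi(t'))$ are bounded linear combinations of finitely many fixed indicator functions of subsets of $B_1$. For $\psi\in C_c^\infty(B_2)$ we have $\|S(t)\psi-\psi\|_2\leq d_0t\|\Delta\psi\|_2$. By density, the two terms containing $S-I$ are bounded in $L^2(D_s)$ by a quantity $\omega(d_0)$ that tends to $0$ with $d_0$ and does not depend on $s$. Gronwall's lemma in the space $L^2(D_s)+L^\infty(D_s)$ now yields
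\begin{equation}\label{e2}
\|c(\tau)-X_\tau(c^*)\|_{L^1(B_1)}\leq C(\eta+\rho+\sigma+\omega(d_0)).
\end{equation}

We also need a sharp bound far from the origin. Let $\zeta=|c^*|+|z|$. From $|f(c)|\leq L|c|$ we get
\[
|c(t)|\leq e^{Lt}(S(t)|u|+\sigma t)\leq C(\eta+S(t)\zeta).
\]
Since $|f(c)|\leq C|c|^m$ and $c$ is bounded, this implies $|f(c(t))|\leq C\eta^m+CS(t)\zeta$. Inserting this into Duhamel's formula, we find
\begin{equation}\label{e3}
|c(\tau)|\leq\eta+C\eta^m+C\sigma+C_{d_0}\rho+CS(\tau)|c^*| .
\end{equation}

\noindent{\it Choice of the parameters.} Put $\eta_1=K^{1/2}\eta$ and $\eta_2=(K^{1/2}-1)\eta/4$, so that
\[
\eta+4\eta_2=\eta_1,\qquad\eta_1+2\eta_2\leq K\eta,\qquad\eta_2\leq 1 .
\]
With the constants from \eqref{e1}--\eqref{e3} and $\chi_0=\frac14\min_i\int c_i^*$, choose in this order:
\begin{itemize}
\item $\eta$ with $C\eta^m\leq\eta_2$, $\ C\eta+|B_1|\eta_1\leq\gamma/4$ and $|B_1|\eta\leq\chi_0$ (this uses $m>1$);
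\item $d_0$ with $C\omega(d_0)\leq\gamma/4$;
\item $\rho$ with $C_{d_0}\rho\leq\eta_2$, $\ C\rho\leq\gamma/4$ and $|B_1|^{1/2}\rho\leq\chi_0$;
\item $R_0\geq1$ with $CS(\tau)|c^*|\leq\eta_2$ outside $B_{R_0}$ for all $s$, using \eqref{gauss};
\item $R\geq2R_0$ such that the shell $E=B_R\setminus B_{R_0}$ satisfies $\Lambda|B_{R_0}|\leq\eta_2|E|$;
\item $s_0\geq1$ such that $\overline B_{R+1}\subset D_s$, $\ \sigma\leq\eta$ and $C\sigma\leq\min\{\eta_2,\gamma/4\}$ for $s\geq s_0$.
\end{itemize}
Then $|c(\tau)|\leq\Lambda-1$ by \eqref{e1}. By \eqref{e3} and \eqref{e2}, the function
\[
w_i:=(c_i(\tau)-\eta_1)_+
\]
vanishes outside $B_{R_0}$ and satisfies $\|w_i-X_\tau(c^*)_i\|_{L^1(B_1)}\leq\gamma$. So \eqref{slack} gives
\begin{equation}\label{dom}
\int(v_i-\ell)_+\leq\int(w_i-\ell)_+\qquad\mbox{for all }\ell\geq0.
\end{equation}

\noindent{\it The redistribution phase $\tau\leq t\leq\tau+\delta$.} The surplus mass is spread over $E$. Set
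\[
\tilde w_i=v_i+\alpha_i\one_E,\qquad\alpha_i=|E|^{-1}\int(w_i-v_i)\in[0,\eta_2].
\]
We claim that $u=w_i$ and $\tilde u=\tilde w_i$ satisfy \eqref{maj}. The integrals agree, which settles $\ell\leq0$. The case $\ell\geq\alpha_i$ is \eqref{dom}. For $0<\ell<\alpha_i$, since $|E|\geq|B_{R_0}|$,
\[
\int(\tilde w_i-\ell)_+\leq\int v_i+(\alpha_i-\ell)|E|\leq\int w_i-\ell|B_{R_0}|\leq\int(w_i-\ell)_+ .
\]

By interior estimates for the heat equation, the functions $w_i$ arising from all $s\geq s_0$ and all $u\in\mathcal A_s$ form a precompact subset of $L^2(B_R)$. Let $\rho'=K\lambda^{-N/2}\rho/(2P)$. For each $i$ choose a finite $\rho'$-net in this set. Apply Lemma~\ref{mix}, with accuracy $\rho'$, to every element of the net and its target. This gives a finite set $\mathcal F$ of controls and a common $\kappa_0$. Fix $\delta\leq\tau$ with $d_0\delta\leq\kappa_0$ and $L\delta\leq\eta_2$.

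Given $u$, let $b_i$ be the control of a net element within distance $\rho'$ of $w_i$. As $U^{b_i}_{d_0\delta}$ is a contraction,
\[
U^{b_i}_{d_0\delta}\,w_i=v_i+\alpha_i'\one_E+z_i',\qquad0\leq\alpha_i'\leq\eta_2,\qquad\|z_i'\|_2\leq2\rho'.
\]
In the time variable $(t-\tau)/\delta$, equation \eqref{resc} has diffusivity $d_0\delta+b_i$ and a right-hand side bounded by $L\delta$. Hence $|c_i(\tau+\delta)-U^{b_i}_{d_0\delta}c_i(\tau)|\leq\eta_2$. Also $0\leq c_i(\tau)-w_i\leq\eta_1$, and these bounds are preserved by $U^{b_i}_{d_0\delta}$. Therefore
\[
c(\tau+\delta)=v+y'+z',\qquad|y'|\leq\eta_1+2\eta_2\leq K\eta,\qquad\|z'\|_2\leq K\lambda^{-N/2}\rho,
\]
and $|c(\tau+\delta)|\leq\Lambda$. Since $K^{-1}v(\cdot/\lambda)=c^*$ and $\lambda D_s=D_{Ks}$, this is (c).

Finally, quasi-positivity gives $f_i(c)+g_i^s(c)\geq-Lc_i$. By comparison,
\[
c_i(t,x)\geq e^{-Lt}\int_{B_1}\Gamma(t,x;0,x')\,u_i(x')\,dx'\qquad(x\in B_{R+1}),
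\]
where $\Gamma$ is the Dirichlet Green function in $B_{R+1}$ of the linear operator in \eqref{resc}. Only finitely many $\Gamma$ occur. Each is continuous and positive for $t\in[\tau,\tau+\delta]$, $x\in\overline B_R$ and $x'\in\overline B_1$. As $\int_{B_1}u_i\geq2\chi_0$, we obtain (b).
\end{proof}

\step{Step 5. Iteration.}
Define
\[
s_n=K^ns_0,\qquad r_n=s_n^{-(m-1)/2},\qquad t_0=0,\qquad t_{n+1}=t_n+(\tau+\delta)r_n^2 .
\]
Then $T=\lim t_n$ is finite, and $T-t_n$ is a fixed multiple of $s_n^{-(m-1)}$. Let $u^0\in\mathcal A_{s_0}$ be a mollification of $c^*$, with $\eta$ added to each component. Given $u^n\in\mathcal A_{s_n}$, Lemma~\ref{cycle} provides controls $b_i^n$, a solution $c^n$, and the next datum $u^{n+1}=K^{-1}c^n(\tau+\delta,\cdot/\lambda)$. Set
\[
c(t,x)=s_n\,c^n\Big(\frac{t-t_n}{r_n^2},\frac x{r_n}\Big)\ \mbox{ for }t_n\leq t\leq t_{n+1},\qquad
\beta_i^n(t,x)=\frac1\delta\, b_i^n\Big(\frac{t-t_n-\tau r_n^2}{\delta r_n^2},\frac x{r_n}\Big).
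\]
By (H1), $c$ is a classical solution of \eqref{sys} on $[0,T)$ with the diffusivities $d_0+\sum_n\beta_i^n(t,x)$. By (a), $|c(t)|\leq C(T-t)^{-1/(m-1)}$. By (b), $c_i\geq\eta_0s_n$ on the support of $\beta_i^n$ and at the point $(t_{n+1},0)$.

Take a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[1,\infty)$, and put
\begin{equation}\label{di}
d_i(t,x,c_i)=d_0+\sum_{n\geq0}\psi\Big(\frac{c_i}{\eta_0s_n}\Big)\beta_i^n(t,x).
\end{equation}
The sum is locally finite because $s_n\to\infty$. So $d_i$ is smooth for all $t\geq0$, including $t=T$. It is bounded because $\mathcal F$ is finite and the $\beta_i^n$ have disjoint supports in time. Along $c$ it equals $d_0+\sum_n\beta_i^n$. Hence $c$ is the solution of \eqref{sys} for the admissible diffusivities \eqref{di}, and $T^*=T$. \hfill$\Box$

\begin{rem}
The diffusivities \eqref{di} are constructed from the kinetics. The ratio $\overline d/\underline d$ is finite, but the proof gives no explicit value for it. We make no claim about any particular empirical law for the $d_i$.
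\end{rem}

\section{Networks of elementary reactions}\label{S3}
Consider finitely many reactions $\alpha_j\to\beta_j$ between complexes $\alpha_j,\beta_j\in\mathbb N_0^P$, with rate constants $k_j>0$. We suppose that every complex consists of $m\geq2$ molecules. With $\nu_j=\beta_j-\alpha_j$, mass action kinetics gives
\begin{equation}\label{mak}
f(c)=\sum_jk_jc^{\alpha_j}\nu_j ,
\end{equation}
which is quasi-positive and homogeneous of degree $m$. The network is \emph{complex balanced} at $e\in(0,\infty)^P$ if, for every complex $\alpha$,
\[
\sum_{j:\,\alpha_j=\alpha}k_je^{\alpha_j}=\sum_{j:\,\beta_j=\alpha}k_je^{\alpha_j}.
\]
This includes detailed balance. It implies $f(e)=0$ and $\sum_if_i(c)\log(c_i/e_i)\leq0$; see \cite{HJ}.

Let $\mathcal S$ be the span of the $\nu_j$. Then $\mathcal S^\perp$ is the space of linear conservation laws, and it contains $(1,\ldots,1)$. We call $A_i$ and $A_k$ \emph{isomers} if $w_i=w_k$ for all $w\in\mathcal S^\perp$. This is an equivalence relation. A class $J$ of isomers is \emph{closed} if $\one_J\in\mathcal S^\perp$, that is, if no reaction changes $\sum_{i\in J}c_i$.

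\begin{theo}\label{net}
Let $f$ be given by \eqref{mak}, where the network is complex balanced and has no closed class of isomers. Let $N\geq2$ and $g=0$. Then \eqref{sys} is globally solvable if and only if $N=m=2$. In all other cases the conclusion of Theorem~\ref{main}~{\rm(ii)} holds, and it holds for every $g$ as in {\rm(H1)}.
\end{theo}
\begin{proof}
If $N=m=2$, the entropy inequality gives $\sqrt{c_i}\in V_2(0,T)$ for finite $T\leq T^*$. Hence $c\in L^2(Q_T)$, and Lemma~\ref{cont} applies. This case is essentially contained in \cite{STY}. In all other cases $p>1$, and it suffices to show that $f$ has no Lyapunov pair at all.

For $w\in\mathcal S^\perp$ put $e^w_i=e_i\exp(w_i)$. Since $\alpha_j\cdot w=\beta_j\cdot w$, the network is also complex balanced at $e^w$. Let $\mathcal L=Df(e^w)$ and $\kappa_j=k_j(e^w)^{\alpha_j}$. For $a\in\R^P$ and $\xi_i=e_i^wa_i$ we have $\mathcal L\xi=\sum_j\kappa_j(\alpha_j\cdot a)\nu_j$. Complex balance gives $\sum_j\kappa_j[(\beta_j\cdot a)^2-(\alpha_j\cdot a)^2]=0$, and therefore
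\begin{equation}\label{lin}
a\cdot\mathcal L\xi=-\frac12\sum_j\kappa_j(\nu_j\cdot a)^2 .
\end{equation}
Thus $\dim\ker\mathcal L\leq\dim\mathcal S^\perp$. The range of $\mathcal L$ lies in $\mathcal S$, so it equals $\mathcal S$.

Suppose that $(\theta,q)$ is a Lyapunov pair with $q<\infty$. Then $\sum_i\theta_ic_i^{q-1}f_i(c)$ attains its maximum $0$ at $e^w$. Its gradient vanishes there, which means that
\[
\big(\theta_ie_i^{q-1}\exp((q-1)w_i)\big)_i\in\mathcal S^\perp\qquad\mbox{for all }w\in\mathcal S^\perp .
\]
Different classes of isomers correspond to different linear forms $w\mapsto w_i$ on $\mathcal S^\perp$. Exponentials of different linear forms are linearly independent. So for every class $J$, the vector $(\theta_ie_i^{q-1}\one_J(i))_i$ belongs to $\mathcal S^\perp$. By the definition of isomers it is constant on $J$. For a class that meets the support of $\theta$, it is thus a nonzero multiple of $\one_J$. This class is closed, a contradiction.

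Suppose now that $(\theta,\infty)$ is a Lyapunov pair. Let $J$ be the set of indices at which $\theta_ie_i^w$ is maximal. If $w$ avoids finitely many affine hyperplanes of $\mathcal S^\perp$, then $J$ lies within one class of isomers. Take $a=\one_{J^c}$ and $\xi_i=e^w_ia_i$. For $i\in J$ and small $t$ of either sign we have $f_i(e^w+t\xi)\leq0$, so $(\mathcal L\xi)_i=0$. As the entries of $\mathcal L\xi\in\mathcal S$ add up to zero, we get $a\cdot\mathcal L\xi=0$. By \eqref{lin}, $a\in\mathcal S^\perp$, and so $\one_J\in\mathcal S^\perp$. Hence $J$ is a whole class, and it is closed. This is again a contradiction.
\end{proof}

\begin{cor}\label{single}
Consider one reversible reaction $\sum_i\alpha_iA_i\rightleftharpoons\sum_i\beta_iA_i$ with positive rate constants $k^f,k^b$, where $\sum_i\alpha_i=\sum_i\beta_i=m\geq2$ and $\alpha_i\neq\beta_i$ for all $i$. Let $N\geq2$ and $g=0$. Then \eqref{sys} is globally solvable if and only if $P=2$ or $N=m=2$. In particular, for all $N\geq3$ and all positive rate constants, each of the reactions \eqref{exch} has solutions that blow up in finite time for suitable admissible diffusivities.
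\end{cor}
\begin{proof}
A single reversible reaction satisfies detailed balance, and $\mathcal S=\R(\beta-\alpha)$. If $P\geq3$, then $\mathcal S$ contains no difference of two coordinate vectors. So all classes of isomers are singletons. None is closed, since $\alpha_i\neq\beta_i$, and Theorem~\ref{net} applies. If $P=2$, say $\beta-\alpha=(-a,a)$ with $a>0$, then $\theta=((k^f)^{1/a},(k^b)^{1/a})$ and $q=\infty$ form a coercive Lyapunov pair. The proof of Theorem~\ref{main}~(i) for $q=\infty$ applies for all $N$ and $m$.
\end{proof}

\noindent{\bf Example.} The disproportionation of polymer chains,
\[
2A_r\rightleftharpoons A_{r-1}+A_{r+1},\qquad r=2,\ldots,P-1,\quad P\geq3,
\]
has linearly independent reaction vectors. It therefore satisfies detailed balance for all positive rate constants. The conservation law $w_i=i$ shows that no two species are isomers, and no species is conserved. By Theorem~\ref{net}, blow-up is possible for $N\geq3$. For the chain-growth network $A_r+A_1\rightleftharpoons A_{r+1}$, in contrast, solutions are global for $N=3$ by \cite[Theorem 2]{BR}.

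\section{Extensions and scope of the criterion}\label{S4}
\subsection{Diffusivities that depend on the concentrations only}
If $\Omega$ is a ball about $x_0=0$, the dependence on $(t,x)$ in Theorem~\ref{main}~(ii) can be removed by adding $N+1$ inert species with diffusivity $1$. Take their concentrations to be
\[
\zeta_k(t,x)=2+e^{-\mu_kt}\varphi_k(x),\qquad k=0,\ldots,N.
\]
Here $\varphi_k$ is a Neumann eigenfunction with eigenvalue $\mu_k>0$ and maximum modulus $1$. We choose $\varphi_0$ radial with $\varphi_0(0)=1$. For $k\geq1$ we take the first eigenfunction that is a radial function times $x_k$.

The map $(t,x)\mapsto\zeta$ is a local diffeomorphism at $(0,0)$. It takes the value $\zeta(0,0)$ at no other point of $[0,1]\times\overline\Omega$, because $\varphi_0<1$ away from the origin. Start Step~5 with $s_0$ large. Then all $\beta_i^n$ are supported in a small neighbourhood of $(0,0)$. Hence $\beta_i^n=\tilde\beta_i^n\circ\zeta$ on $[0,T]\times\overline\Omega$, with smooth, nonnegative functions $\tilde\beta_i^n$ that have disjoint compact supports and the same bounds. Inserting these in \eqref{di} gives an autonomous system, with smooth, bounded and uniformly positive diffusivities $d_i(c_i,\zeta)$, whose solution blows up.

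\subsection{Other kinetics}
\begin{enumerate}
\item \emph{The hypotheses are generic.} Let $P\geq 2$ and $\sum_if_i=0$, and suppose that $f_i(c)>0$ whenever $c_i=0$ and $c\neq0$. The flow preserves the unit simplex, so it has an equilibrium there by Brouwer's theorem. This equilibrium is positive, and (H2) holds. Next let $\theta_j=0$ for some $j$. Then all $f_i$ with $\theta_i>0$ are positive near the $j$-th coordinate vector, so $\theta$ belongs to no Lyapunov pair. Thus $f$ is irreducible. The strict inequality is an open condition among quasi-positive, mass conserving, homogeneous polynomial fields of degree $m$. It is also dense, as one sees by adding $\eps(\sum_jc_j^m-Pc_i^m)$ to $f_i$.

\item \emph{Every critical dimension occurs.} For $a>0$ consider the mass conserving field of degree two
\[
f(c)=\frac{c_1c_2c_3\,(c_1^a+c_2^a-2c_3^a)}{(c_1^2+c_2^2+c_3^2)^{(1+a)/2}}\;(-1,-1,2).
\]
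For a Lyapunov pair with finite $q$, the function $\theta_1c_1^{q-1}+\theta_2c_2^{q-1}-2\theta_3c_3^{q-1}$ must vanish on the surface $c_1^a+c_2^a=2c_3^a$. This forces $q=1+a$ and $\theta_1=\theta_2=\theta_3$, which is indeed a Lyapunov pair. For $q=\infty$ put $y_i=\theta_i^{-a}\in(0,\infty]$. The definition requires $y_i\geq2y_3$ for each $i\in\{1,2\}$ with $\theta_i>0$, so that $\theta_3>0$. It then requires $y_1+y_2\leq2y_3$, which is impossible. Hence, for $N\geq3$, the system is globally solvable exactly when $N\leq2+2a$.

\item \emph{Lotka--Volterra systems.} Let $f_i=c_i\sum_{j\neq i}a_{ij}c_j$, and suppose that for each $i$ some $a_{ij}$ is positive. The coordinate vectors are equilibria, so (H2) holds. If $\theta_i>0$ and $a_{ij}>0$, the state with $c_i=1$, $c_j=\eps$ and all other entries zero violates the definition of a Lyapunov pair for small $\eps$. So blow-up is possible for $N\geq3$. An example is the mass conserving cycle $A_1+A_2\to2A_1$, $A_2+A_3\to2A_2$, $A_3+A_1\to2A_3$.
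\end{enumerate}

\begin{rem}
Theorem~\ref{main} leaves open the kinetics whose Lyapunov pairs with $q\geq p$ exist but are all non-coercive. Both outcomes occur there. The reaction $A_1+A_2\to A_3$ is globally solvable in every dimension by \cite{FMTY}. A system that blows up still does so when an inert species is added. The theorem also does not cover $N=1$, where Lemma~\ref{mix} fails because diffusion preserves monotone profiles.
\end{rem}

\section{Appendix}
\subsection{Proof of Lemma \ref{cont}}
Let $r\geq2$ and $w_i=(1+c_i)^{r/2}$. By assumption, $W=(1+|c|)^{m-1}$ belongs to $L^{(N+2)/2}(Q_T)$. By (H1), $|f(c)+g(c)|\leq CW(1+|c|)$. Test the $i$-th equation with $(1+c_i)^{r-1}$ on $I=(t_1,t_2)$, where $t_2<T$. With H\"older's inequality and the embedding of $V_2(I)$ we obtain
\begin{align*}
\|w\|^2_{V_2(I)}&\leq C\|w(t_1)\|_2^2+C\int_{I\times\Omega}W|w|^2\\
&\leq C\|w(t_1)\|_2^2+C\|W\|_{L^{(N+2)/2}((t_1,T)\times\Omega)}\|w\|^2_{V_2(I)},
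\end{align*}
where $C$ does not depend on $I$. Choose $t_1$ so close to $T$ that the last term can be absorbed, and let $t_2\to T$. It follows that $c$, and hence $f(c)+g(c)$, lies in $L^r(Q_T)$ for every finite $r$. A solution of a scalar Neumann problem with $d\geq\underline d$, bounded initial value and right-hand side in $L^r(Q_T)$, $r>(N+2)/2$, is bounded above; see \cite[Theorem 4]{BR} and \cite[Theorem III.7.1]{LSU}. \hfill$\Box$

\subsection{Proof of Lemma \ref{mix}}
Write $u\rightsquigarrow\tilde u$ if the conclusion of the lemma holds. Since all $U^b_\kappa$ are contractions, this relation is closed under $L^2$-limits in both arguments. It is also transitive: running $b_1$ and then $b_2$ at double speed gives a control $b$ with $U^b_\kappa=U^{b_2}_{\kappa/2}U^{b_1}_{\kappa/2}$.

\smallskip\noindent{\it Averaging.} For $G\subset B_R$ of positive measure, let $\mathcal M_Gu$ equal the mean value of $u$ on $G$, and equal $u$ elsewhere. We claim that $u\rightsquigarrow\mathcal M_Gu$.

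Since $N\geq2$, the set $G$ can be approximated in measure by finite unions of cubes joined by thin tubes. We may therefore assume that $G$ is open and connected, with $\overline G\subset B_R$ and $|\partial G|=0$. By density we may also assume that $u=u^0+u^1$, where $u^0\in C_c^\infty(B_R)$ is constant on $G$ and $u^1\in C_c^\infty(G)$ has mean zero. Then $\mathcal M_Gu=u^0$. As $G$ is connected, $u^1=\dv F$ for some $F\in C_c^\infty(G,\R^N)$.

Take $b=n\beta(t)\chi(x)$ with $n\geq1$. Here $0\leq\chi\in C_c^\infty(G)$ equals $1$ on the support of $F$. The function $\beta\in C_c^\infty(0,1)$ has values in $[0,1]$ and equals $1$ on $[t_*,1-t_*]$, where $t_*\leq1/4$. Let $\kappa\leq1$. Since $b\nabla u^0=0$, the energy estimate for the difference between the solution and $u^0$ gives
\[
\|U^b_\kappa u^0-u^0\|_2^2\leq\kappa\|\nabla u^0\|_2^2 .
\]
The solution starting from $u^1$ changes on $[0,t_*]$ by at most $t_*\sup_t\|\dv((\kappa+b)\nabla u^1)\|_2\leq Cnt_*$. On $[t_*,1-t_*]$ it evolves by the semigroup of the self-adjoint Neumann operator $\mathcal E=-\dv((\kappa+n\chi)\nabla\,\cdot\,)$. For $t\geq1/2$,
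\[
\|e^{-t\mathcal E}u^1\|_2^2=-\int F\cdot\nabla e^{-2t\mathcal E}u^1\leq n^{-1/2}\|F\|_2\,\|\mathcal E^{1/2}e^{-2t\mathcal E}u^1\|_2\leq n^{-1/2}\|F\|_2\|u^1\|_2 .
\]
Hence $\|U^b_\kappa u^1\|_2\leq Cnt_*+Cn^{-1/4}$. No constant here depends on $D$. Choosing first $n$, then $t_*$ and $\kappa_0$, proves the claim.

\smallskip\noindent{\it Exchange.} Let $G,G'$ be disjoint sets of equal measure on which $u$ has the constant values $a,a'$. We show that these two values can be interchanged, following the idea of \cite{KF}. Split $G$ and $G'$ into pieces $G_1,\ldots,G_n$ and $G_1',\ldots,G_n'$ of equal measure. Average over $G_j\cup G_k'$ for all $(j,k)$ in lexicographic order. The value produced in step $(j,k)$ is $a'+(a-a')x_{jk}$, where
\[
x_{jk}=\tfrac12(x_{j,k-1}+x_{j-1,k}),\qquad x_{j0}=1,\qquad x_{0k}=0 .
\]
Thus $x_{jk}$ is the probability that a fair coin shows $k$ heads before it shows $j$ tails. The final values on $G_j$ and $G_k'$ correspond to $x_{jn}$ and $x_{nk}$. By the law of large numbers, $x_{jn}\to0$ and $x_{nk}\to1$ uniformly for $j,k\leq(1-\eps)n$, for each $\eps>0$. The result therefore converges in $L^2$ to the function with $a$ and $a'$ interchanged.

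Now interchange the values only on subsets of relative measure $t\in[0,1]$, and then average over $G$ and over $G'$. This realizes
\begin{equation}\label{Ttr}
(a,a')\mapsto\big((1-t)a+ta',\ ta+(1-t)a'\big).
\end{equation}

\noindent{\it The general case.} First let $u$ and $\tilde u$ be equimeasurable. Let $u_n,\tilde u_n$ be their cell averages for partitions of $B_R$ into cells of equal measure whose diameters tend to zero. Decreasing rearrangement is a contraction in $L^2$. So some permutation of the values of $u_n$ lies within $\|u_n-u\|_2+\|\tilde u_n-\tilde u\|_2$ of $\tilde u_n$. Permutations are products of exchanges, and hence $u\rightsquigarrow\tilde u$.

In general we may therefore assume that $u$ and $\tilde u$ are radial and nonincreasing. Then \eqref{maj} says that $\int_{B_r}\tilde u\leq\int_{B_r}u$ for $r\leq R$, with equality at $r=R$. Average both functions over $n$ concentric shells of equal measure. The vector obtained from $\tilde u$ is majorized by the one obtained from $u$. By the theorem of Hardy, Littlewood and P\'olya \cite[Lemma 2.B.1]{MOA}, it results from the latter by finitely many steps \eqref{Ttr}. Letting $n\to\infty$ gives $u\rightsquigarrow\tilde u$. \hfill$\Box$

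\end{document}
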